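\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth 20mm  \advance\oddsidemargin -10mm
\advance\textheight 20mm \advance\topmargin -15mm
\def\a{\alpha}\def\b{\beta}\def\la{\lambda}\def\z{\zeta}\def\pd{\partial}
\def\Om{\Omega}\def\om{\omega}\def\phi{\varphi}
\def\<{\langle}\def\>{\rangle}
\def\C{\mathbb C}\def\T{\mathcal T}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
\newtheorem{statement}{Statement}
\newtheorem{rem}{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}

\title{Dressing chain for the acoustic spectral problem\\
on a pencil of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle
\begin{abstract}
The Darboux transformation of the acoustic problem, its dressing chain and
the Crum formula are extended to curves on the intersection of two quadrics.
Quadrics in $\mathbb P^5$ give a new integrable two-component equation with
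variable separant, whose spectral parameter lies on an arbitrary curve of
genus two. Its Lax pair, commuting hierarchy, B\"acklund transformation and
multisoliton solutions are constructed.
\end{abstract}

\section{Introduction}

The subject of this paper is the linear problem
\[
 \psi_s=\Om(s)(H-\la G)\psi
\]
with constant symmetric $G$, $H$ and skew-symmetric $\Om$, in the case when
it has a $\la$-independent solution $x(s)$ on the intersection of the
quadrics $G=0$, $H=0$. For one special pair of quadrics it reduces to the
acoustic equation $\phi_{yy}=-\la r^4\phi$. Adler and Shabat \cite{AS}
obtained a Darboux transformation, a dressing chain and Wronskian formulae
for that equation. Their chain serves as a parametric B\"acklund
transformation for the Dym equation, which has a variable separant.
Two-component equations were among the problems they left open.

Geometrically, their chain is the bicycle correspondence in the Minkowski
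plane. This correspondence is known in Euclidean spaces \cite{BLPT} and,
through parallel null lines, in the conformal sphere \cite{BHMR}. In three
dimensions it is the B\"acklund transformation of the vortex filament
equation \cite{Hasimoto,LP}, which remains integrable in spaces of constant
curvature \cite{YO}. Lax pairs in Lie algebras defined by a pencil of
quadrics appear in \cite{GS}, and B\"acklund transformations for the related
vector equations in \cite{MB}. Zero curvature equations over curves of any
genus, and their Hecke transformations, were described in general terms in
\cite{BF,Krichever,LOZ}. In genus two, a moduli space of bundles is an
intersection of two quadrics \cite{Newstead,NR}. The last two groups of
results suggested the construction below, although the proofs do not use
them. We know of no two-component second order evolution equation of genus
two in the literature.

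Here the transformation, the chain and the determinant formula are obtained
for an arbitrary pencil in any dimension. The main application is the
following. Let $f(\la)=\la^6+f_4\la^4+\dots+f_0$ have simple roots, and
consider the St\"ackel metric and the tensor
\begin{equation}\label{metric}
 \<dx,dx\>=-\frac14\sum_{i=1}^3
 \frac{\prod_{j\ne i}(\z_i-\z_j)}{f(\z_i)}\,d\z_i^2,\qquad
 L=\diag(\z_1,\z_2,\z_3).
\end{equation}
Let a curve, parametrized by arc length $s$, move by the law
\begin{equation}\label{main}
 x_t=x_s\times\nabla_sx_s-2Lx_s+\bigl(\<Lx_s,x_s\>+\tr L\bigr)x_s .
\end{equation}
We prove that (\ref{main}) has a Lax pair on the curve $\mu^2=f(\la)$ and
commuting symmetries of all orders, and that the chain is its B\"acklund
transformation. We also show that the parameter of this Lax pair cannot be
moved to a curve of lower genus.

\section{Darboux transformations}

All considerations are local and complex, and each formula is asserted where
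its denominators do not vanish. Let $G$, $H$ be symmetric bilinear forms on
a vector space $W$. Put $Q=Q_\la=H-\la G$, and let $X$ be the cone
$G(x,x)=H(x,x)=0$. A bivector defines a $Q$-skew operator by the rule
\[
 (a\wedge c)Q\psi=Q(c,\psi)a-Q(a,\psi)c .
\]
Let $x$ be a function with values in $X$, and let $\pd$ be a derivation. We
call a bivector $\Om$, polynomial in $\la$, \emph{admissible} if
$\pd x\equiv\Om Qx \pmod x$ for all $\la$. Then $D=\pd-\Om Q$ preserves $Q$
and the line $\C x$, so it acts on
\[
 V_\la(x)=\{\psi:\ Q_\la(x,\psi)=0\}/\C x .
\]
Our linear problem is $D\psi=0$ on $V_\la(x)$. It does not change if $x$ is
rescaled or if a term $x\wedge\eta(\la)$ is added to $\Om$. The value
$Q(\psi,\psi)$ is a first integral, and a solution is called \emph{null} if
this value is zero.

\begin{statement}[Darboux transformation]\label{st:DT}
Let $\chi$ be a null solution at $\la=\a$ with $g:=G(x,\chi)\ne0$. Put
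\begin{equation}\label{DT}
\begin{gathered}
 \hat x=\chi-\frac{G(\chi,\chi)}{2g}\,x,\qquad
 \hat\psi=\psi-\frac{Q_\la(\psi,\hat x)}{(\a-\la)g}\,x,\\
 \hat\Om=\Om+x\wedge\eta,\qquad
 \eta=\frac{\Om(\la)Q_\la\hat x-\Om(\a)Q_\a\hat x}{(\a-\la)g}.
\end{gathered}
\end{equation}
Then $\hat x\in X$, the bivector $\hat\Om$ is admissible for $\hat x$, and
$\deg\hat\Om\le\deg\Om$. For $\la\ne\a$ the map $\psi\mapsto\hat\psi$ is an
isometry $V_\la(x)\to V_\la(\hat x)$ which takes $D$ to
$\hat D=\pd-\hat\Om Q$.
\end{statement}
\begin{proof}
The vector $\hat x$ is null for $G$ and for $Q_\a$, so it lies in $X$.
Moreover, $Q(x,\hat x)=(\a-\la)g$, and $\eta$ is a polynomial of degree at
most $\deg\Om$. Since $\hat x$ represents a solution,
$\pd\hat x=\Om(\a)Q_\a\hat x+cx$ with a scalar $c$. Hence
\[
 Q(x,\hat x)\,\eta=\Om Q\hat x-\pd\hat x+cx .
\]
Pairing this with $\hat x$ gives $Q(\eta,\hat x)=c$, and therefore
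\[
 \hat\Om Q\hat x=\Om Q\hat x+cx-Q(x,\hat x)\,\eta=\pd\hat x .
\]
Thus $\hat D$ preserves both lines $\C x$ and $\C\hat x$, and hence their
common $Q$-orthogonal complement. For $\la\ne\a$ this complement projects
isometrically onto both $V_\la(x)$ and $V_\la(\hat x)$, and $\hat\psi$ is the
representative of $\psi$ in it. On $V_\la(x)$ the operators $\hat D$ and $D$
coincide.
\end{proof}

If $\chi$ is a common solution for several derivations, the same $\hat x$
and $\hat\psi$ serve for all of them.

\section{Dressing chains}

Iteration of (\ref{DT}) gives a sequence of curves $x_n(s)$ in $X$ with
\begin{equation}\label{chain}
 Q_{\a_n}(x_n,x_{n+1})=0,\qquad
 x_{n+1,s}\equiv\Om_nQ_{\a_n}x_{n+1}\pmod{x_n,\,x_{n+1}}.
\end{equation}
This is a closed chain for the curves once $\Om_n$ is determined by $x_n$.
We give two cases in which this happens.

In the first case $G$ has a kernel vector $\nu$. Then the bivector
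\begin{equation}\label{cone}
 \Om=x_s\wedge\nu/H(\nu,x)
\end{equation}
is admissible.

\begin{statement}\label{st:cone}
The transformation (\ref{DT}) preserves the form (\ref{cone}) and the length
element $G(x_s,x_s)/H(\nu,x)^2$.
\end{statement}
\begin{proof}
Write $\Om=v\wedge\nu$. Then $\eta=-G(v,\hat x)\nu/g$, so
$\hat\Om=\hat v\wedge\nu$ with $\hat v=v-G(v,\hat x)x/g$. The relation
$\hat x_s=\hat\Om Q\hat x$ gives
$\hat x_s\equiv H(\nu,\hat x)\hat v\pmod\nu$. Finally,
$G(\hat v,\hat v)=G(v,v)$ because $G(v,x)=0$.
\end{proof}

\paragraph{Example 1.}
In $\C^5$ take $G(\psi,\psi)=2(\psi^1\psi^2-\psi^0\psi^3)$ and
$2H(\psi,\psi)=(\psi^0)^2-(\psi^4)^2$. Let $x=(1,y,m,ym,1)$ with $m_y=r^4$
and $s=y$. Choose the representatives with $\psi^0=0$. For $\la\ne0$ the
component $\psi^3$ is fixed by $Q(x,\psi)=0$, and the problem reads
\[
 \psi^1_y=\psi^4,\qquad \psi^2_y=r^4\psi^4,\qquad
 \psi^4_y=-2\la(\psi^2+r^4\psi^1).
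\]
Its null solutions are
$(\psi^1,\psi^2,\psi^4)=(\la\phi^2,-\phi_y^2,2\la\phi\phi_y)$, where
$\phi_{yy}=-\la r^4\phi$. With $p=\phi_y/\phi$ taken at $\la=\a$, formula
(\ref{DT}) gives $\hat x\propto(1,\hat y,\hat m,\hat y\hat m,-1)$, where
\[
 \hat y=y-1/p,\quad \hat m=m+p/\a,\quad
 d\hat y=-\a r^4p^{-2}dy,\quad \hat r^4=\hat m_{\hat y}=p^4/(\a^2r^4).
\]
This is the transformation of \cite[Statement 3]{AS}, in the scaling used
for the chain there. The preserved length element is $8(r^2dy)^2$.

\medskip
The second case is $\dim W=6$ with a nondegenerate form
$G=\<\cdot,\cdot\>$. Write $H=\<A\,\cdot,\cdot\>$, shift $\la$ so that
$\tr A=0$, and put $f(\la)=\det(\la-A)$. Normalize $x$ to lie on the
three-dimensional manifold
\[
 M:\qquad \<x,x\>=\<x,Ax\>=0,\quad \<Ax,Ax\>=1 .
\]
From now on $\nu=Ax$. Let $\xi=A\nu-\<A\nu,\nu\>\nu-\kappa x$, with $\kappa$
chosen so that $\<\xi,\xi\>=0$. Then $\<\xi,x\>=1$, $\<\xi,\nu\>=0$, and the
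tangent space of $M$ is $\T=\{x,\nu,\xi\}^\perp$. It carries the induced
metric and the Levi-Civita connection $\nabla$. For $v\in\T$ and
$\dot x=\pd x$ we have
\begin{equation}\label{frame}
 Av=Lv+\<b,v\>x,\qquad
 \pd v\equiv\nabla v-\<L\dot x,v\>\nu-\<\dot x,v\>\xi\pmod x .
\end{equation}
The first formula defines a symmetric operator $L$ on $\T$ and a vector
$b\in\T$. Put $\tau=\tr L$. Then $\tr A=0$ gives $\<A\nu,\nu\>=-\tau$.

If $A=\diag(a_1,\dots,a_6)$ with distinct $a_k$, the formulae
$(x^k)^2=\prod_i(a_k-\z_i)/f'(a_k)$ define coordinates on $M$. They satisfy
$(A-\z_i)x_{\z_i}=-x/2$, so $x_{\z_i}$ is an eigenvector of $L$ with
eigenvalue $\z_i$. Computing $\<x_{\z_i},x_{\z_i}\>$ by residues gives
(\ref{metric}).

Orient $\T$ and define $u^*\in\Lambda^2\T$ by $(a\times c)^*=a\wedge c$. With
$E=\la\nu+\xi$ we have $V_\la=\T\oplus\C E$. Modulo $x\wedge W[\la]$, every
polynomial bivector is uniquely $c\wedge\nu+u^*+w\wedge E$ with
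$c\in\T[\la]\oplus\C[\la]E$ and $u,w\in\T[\la]$. This bivector sends $Qx$ to
$c$. So the admissible bivectors are exactly
\begin{equation}\label{Om}
 \Om=\dot x\wedge\nu+u^*+w\wedge E,\qquad u,w\in\T[\la].
\end{equation}

On $\T\oplus\C(E/\la)$ the form $-Q/\la$ has the Gram matrix
\[
 \mathcal G=1-\la^{-1}\diag(L,-\tau)+O(\la^{-2}).
\]
Near $\la=\infty$ the matrix $\mathcal G^{-1/2}$ identifies $V_\la$
isometrically with the complex quaternions $\T\oplus\C$. Since $D$ preserves
the metric, it takes the form
\[
 D\psi=\nabla\psi+P^-\psi+\psi P^+,\qquad P^\pm\in\T .
\]
We call $D$ \emph{chiral} if $P^-$ is regular at $\la=\infty$.

\begin{statement}\label{st:polar}
The linear map from $(\dot x,u,w)$ to the polar parts of $P^\pm$ at
$\la=\infty$ is a bijection onto $\la\T[\la]\oplus\la\T[\la]$. If $D$ is
chiral with at most a simple pole, then
\begin{equation}\label{pole1}
 w=0,\quad u=\dot x,\qquad P^+=(\la+\tfrac12L)\dot x+O(\la^{-1}).
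\end{equation}
If $D$ is chiral with a double pole, then $w$ does not depend on $\la$ and
\begin{equation}\label{pole2}
 u=\dot x+(\la+\tau-L)w,\qquad
 P^+=\la^2w+\la\bigl(\dot x+\tfrac12(\tau-L)w\bigr)+O(1).
\end{equation}
\end{statement}
\begin{proof}
For $v\in\T$, formulae (\ref{frame}) and (\ref{Om}) give
\[
 Dv=\nabla v-u\times(\la-L)v-\<b,v\>w-\<\dot x+(\la-L)w,\,v\>E .
\]
Let $d$ be the larger of the degrees of $u$ and $\dot x+\la w$. Because $D$
is metric, its whole matrix on $\T\oplus\C(E/\la)$ is $O(\la^{d+1})$.
Conjugate it by $\mathcal G^{-1/2}$, using the identity
$S(u\times Sv)=\det S\,(S^{-1}u)\times v$ for the symmetric operator
$S=1-L/(2\la)$. Comparison with
$P^-v+vP^+=(P^--P^+)\times v-\<P^++P^-,v\>$ yields
\begin{align*}
 P^+-P^-&=\bigl(\la+\tfrac12(L-\tau)\bigr)u+O(\la^{d-1}),\\
 P^++P^-&=\bigl(\la+\tfrac12(L+\tau)\bigr)\bigl(\dot x+(\la-L)w\bigr)
 +O(\la^{d-1}).
\end{align*}
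The leading terms are $\la u$ and $\la(\dot x+\la w)$, and $\dot x+\la w$ is
an arbitrary element of $\T[\la]$. So the map is triangular with respect to
the degree and is invertible. Solving $P^-=O(1)$ for $d=0$ and $d=1$ gives
(\ref{pole1}) and (\ref{pole2}).
\end{proof}

Thus a curve $x(s)$ in $M$ determines the \emph{chiral acoustic problem}
\begin{equation}\label{Ds}
 D_s\psi=0,\qquad D_s=\pd_s-(x_s\wedge Ax+x_s^*)Q .
\end{equation}

We normalize the vector $\hat x$ in (\ref{DT}) to lie on $M$, which requires
$\<A\hat x,A\hat x\>\ne0$. If $f$ has simple roots, this holds for generic
$\chi$. Indeed, $\hat x$ ranges over a hyperplane section of the
projectivized $X$, of degree 4, while the excluded points form an
irreducible surface of degree 8. At $\hat x$ we always use the orientation
for which $\psi\mapsto\hat\psi$ has determinant $1$. For diagonal $A$, a
change of sign of one coordinate converts either orientation of $M$ into the
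other.

\begin{statement}\label{st:chiral}
The transformation (\ref{DT}) takes the problem (\ref{Ds}) for $x$ to the
problem (\ref{Ds}) for $\hat x$, and $\<\hat x_s,\hat x_s\>=\<x_s,x_s\>$.
\end{statement}
\begin{proof}
The isometry $\psi\mapsto\hat\psi$ is holomorphic at $\la=\infty$. In
oriented orthonormal frames it therefore has the form
$\psi\mapsto g^-\psi g^+$, with unit quaternions $g^\pm$ holomorphic at
$\infty$. It changes $P^\pm$ by conjugation and by regular terms. Hence
$\hat D_s$ is chiral with at most a simple pole, and (\ref{pole1}) applies
to it. The leading coefficients $x_s$ and $\hat x_s$ are conjugate, so they
have the same length.
\end{proof}

So (\ref{chain}) with $\Om_n=x_{n,s}\wedge Ax_n+x_{n,s}^*$ is a closed chain
of curves in $M$ with a common arc length. The two undetermined multipliers
in it are fixed by the condition $x_{n+1}\in M$.

\section{Filament equation}

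In this Section $\<x_s,x_s\>\ne0$.

\begin{statement}\label{st:flows}
There are pairwise commuting local flows $\pd_k$, $k=1,2,\dots$, of order
$k$ on curves in $M$. They preserve $\<x_s,x_s\>$, and each has a chiral
operator $D_k$ commuting with $D_s$. If $s$ is the arc length, then
$\pd_t=-2\pd_2$ is the flow (\ref{main}), and its Lax pair consists of
(\ref{Ds}) and
\begin{equation}\label{Dt}
 D_t=\pd_t-\Bigl(x_t\wedge Ax+x_t^*
 -2\bigl((\la+\tau-L)x_s\bigr)^*-2x_s\wedge E\Bigr)Q .
\end{equation}
\end{statement}
\begin{proof}
Put $T=x_s/|x_s|$, and identify a vector with the operator of right
multiplication by it. Then $[D_s,R]=\nabla_sR-2P^+_s\times R$. There is a
unique formal series $R=T+R_1\la^{-1}+\dots$ with
\[
 [D_s,R]=0,\qquad \<R,R\>=1 .
\]
Indeed, suppose its first $k$ terms are found. The leading error term in the
first equation, of order $\la^{1-k}$, is orthogonal to $T$, since
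$2\<R,[D_s,R]\>=\<R,R\>_s$. It therefore determines $x_s\times R_k$, and the
second equation determines $\<T,R_k\>$. In the arc length parameter the term
of highest order in $R_k$ is $(-\frac12T\times\nabla_s)^kT$.

By Statement \ref{st:polar}, the conditions
\[
 P^-_k=O(1),\qquad P^+_k=\la^kR+O(1)
\]
define a velocity $\pd_kx$ and an admissible operator $D_k$. The velocity is
$R_{k-1}$ plus a linear expression in $T,R_1,\dots,R_{k-2}$ with
coefficients depending on $x$ only, so it has order $k$. The operator
$D^0_k=D_k-\la^kR$ is regular at $\infty$.

The commutator of two admissible operators is admissible for the commutator
of their derivations. The commutator $[D_s,D_k]=[D_s,D^0_k]$ is chiral, has
at most a simple pole and has $\dot x=0$. By (\ref{pole1}) it vanishes. Its
coefficient of $\la$ expresses $\nabla_kx_s$ as a vector product with $x_s$,
so $\<x_s,x_s\>$ is preserved.

Next, the series $[D_k,R]$ commutes with $D_s$ and is orthogonal to $R$. Its
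leading coefficient would be both parallel and orthogonal to $T$, so the
series is zero. Hence $[D_k,D_l]=[D^0_k,D^0_l]$ is regular at $\infty$, and
Statement \ref{st:polar} gives $[\pd_k,\pd_l]x=0$.

Finally, let $|x_s|=1$. By (\ref{pole1}), the constant term of $[D_s,R]=0$
is $\nabla_sT=T\times(2R_1-LT)$, whence
\[
 2R_1=-T\times\nabla_sT+LT-\<LT,T\>T .
\]
Comparing $P^+_t=-2\la^2R+O(1)$ with (\ref{pole2}) we find $w=-2T$ and
$x_t=-2R_1+(\tau-L)T$. These are (\ref{Dt}) and (\ref{main}).
\end{proof}

Conversely, let $|x_s|=1$ and $[D_s,D_t]=0$. Adding a vector $\delta$ to
$x_t$ changes the coefficient of $\la^2$ in the commutator by
$-2x_s\times\delta$. So $x$ satisfies (\ref{main}) up to a term $c(t)x_s$.

\begin{statement}[B\"acklund transformation]\label{st:BT}
Let $x$ solve (\ref{main}), and let $\chi$ be a null solution of
$D_s\chi=D_t\chi=0$ at $\la=\a$. Then $\hat x$ solves (\ref{main}). The same
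holds for every flow $\pd_k$.
\end{statement}
\begin{proof}
By Statements \ref{st:DT} and \ref{st:chiral}, the map $\psi\mapsto\hat\psi$
takes $D_s$ to the operator (\ref{Ds}) of $\hat x$. By uniqueness it takes
$R$ to the series $\hat R$ of $\hat x$. It also takes $D_k$ to an admissible
operator $\hat D_k$, and $\hat D_k-\la^k\hat R$ is regular at $\infty$
because the map is holomorphic there. These are the conditions that define
$\pd_k\hat x$.
\end{proof}

We now identify the spectral curve. Let $e_1,e_2,e_3$ be an oriented
orthonormal basis of $\T$. In the basis $x,\nu,e_1,e_2,e_3,E$ the form $G$
has determinant $-1$, and $Q(x,\cdot)$ vanishes on all basis vectors except
$\nu$, where it equals $1$. Hence the determinant of $Q$ on $V_\la$ is
$f(\la)$. A point of the curve
\[
 \Gamma:\quad \mu^2=f(\la)
\]
with $\mu\ne0$ thus orients $V_\la$ and selects one of the two summands of
$so(V_\la)=sl_2\oplus sl_2$. Let $D^+$ be the connection induced on this
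summand. Near the point $\infty_+$, where $\mu\sim\la^3$, it is given by
$P^+$. Near the other infinite point it is given by $P^-$.

\begin{statement}\label{st:genus}
Let $f$ have simple roots. The traces of the monodromy of $D^+_s$ along
closed curves in $M$ separate the points of $\Gamma$, with finitely many
exceptions. In particular, $D^+_s$ is not gauge equivalent to a family
pulled back from a curve of lower genus.
\end{statement}
\begin{proof}
Formula (\ref{Ds}) defines a connection over $M$. Let the $e_i$ be
eigenvectors of $L$ at a point where the $\z_i$ are distinct. The curvature
in the plane orthogonal to $e_i$ is an admissible chiral operator $-\Xi Q$
with $\dot x=0$. By (\ref{pole1}) its leading term is $-2\la^2e_i$. Then
(\ref{pole2}) gives, for this operator,
\[
 h_i:=\<P^+,P^+\>=4\la^4+4(\tau-\z_i)\la^3+O(\la^2).
\]
The function $h_i$ is a linear combination of $\tr(\Xi Q)^2$ and
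$\mu\operatorname{Pf}\Xi$, both taken on $V_\la$, so it is a polynomial in
$\la,\mu$. At the second infinite point it equals $\<P^-,P^-\>$ and is
finite. Thus $h_1$ and $h_1-h_2$ have their only pole at $\infty_+$, of
orders 4 and 3. As these orders are coprime, the two functions generate the
function field of $\Gamma$. It remains to note that $h_i$ is, up to a
constant factor, the first nontrivial Taylor coefficient of the trace of the
monodromy around a small circle tangent to that plane.
\end{proof}

\begin{remark}
Take $\z_1$ as the independent variable. Then (\ref{main}) becomes a second
order evolution system for $\z_2,\z_3$, whose leading matrix has the
eigenvalues $\pm i(d\z_1/ds)^2$. So the separant is variable, and
(\ref{chain}) is a B\"acklund transformation in parametric form, as for the
Dym equation in \cite{AS}. For the Euclidean filament the same step gives
the Wadati--Konno--Ichikawa system.
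\end{remark}

\begin{remark}
Statements \ref{st:polar}--\ref{st:BT} allow $f$ to have multiple roots. If
$A=L\oplus L$ with a constant traceless diagonal $L$ of simple spectrum,
then $f$ is a square and $M$ is a flat torus. The vector $S=x_s$ then
satisfies
\[
 S_t=S\times S_{ss}+\bigl(\<LS,S\>S-2LS\bigr)_s .
\]
This is a known integrable deformation of the Heisenberg model \cite{MS},
written in stereographic coordinates in \cite[Section 2.1.3]{HS}.
\end{remark}

\section{Formulae with determinants}

Return to an arbitrary pencil. Let $x_1,\dots,x_N$ now denote one-step
transforms (\ref{DT}) of the same $x$, with distinct parameters $\a_j$. Let
$\psi$ be a solution at a further value $\la$. For a solution $\theta$ with
parameter $\b\ne\a_j$ put
\[
 \om_j(\theta)=\frac{Q_\b(\theta,x_j)}{\b-\a_j},\qquad\text{and also}\qquad
 \om_j(x)=-G(x,x_j),\quad \om_j(x_j)=0 .
\]
Extend the $\om_j$ to formal linear combinations of $x,x_1,\dots,x_N,\psi$.
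They take the place of the Wronskians in Crum's formula \cite{Crum}.

\begin{statement}\label{st:Crum}
Suppose the $N$ successive transformations generated by $x_1,\dots,x_N$ are
defined. Then the resulting curve is
\begin{equation}\label{Crum}
 x_{[N]}\propto\det\begin{pmatrix}
 x&\om_1(x)&\dots&\om_N(x)\\
 x_1&\om_1(x_1)&\dots&\om_N(x_1)\\
 \vdots&\vdots&&\vdots\\
 x_N&\om_1(x_N)&\dots&\om_N(x_N)\end{pmatrix}.
\end{equation}
The transform of $\psi$ is the combination $\psi+c_0x+\dots+c_Nx_N$
annihilated by all $\om_j$, which is unique modulo $x_{[N]}$. In particular,
the transformations commute.
\end{statement}
\begin{proof}
Since $Q_z$ is linear in $z$,
\[
 Q_z(x,x_j)=(z-\a_j)\om_j(x),\qquad
 Q_z(x_i,x_j)=(z-\a_j)\om_j(x_i)+(z-\a_i)\om_i(x_j).
\]
The first step replaces $x$ by $x_1$. It replaces a solution $\theta$ by
$\theta'=\theta+px+qx_1$, where $\om_1(\theta')=0$ and $q$ is arbitrary. For
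$x'_j=x_j+p_jx+q_jx_1$ the identities above give
\[
 Q_z(x'_j,x'_j)=2(z-\a_j)\om_j(x'_j)+2q_j(z-\a_1)\om_1(x'_j).
\]
The last term is zero, so the normalization $x'_j\in X$ means
$\om_j(x'_j)=0$. In the same way,
\[
 Q_\b(\theta',x'_j)=(\b-\a_j)\om_j(\theta')+q(\b-\a_1)\om_1(x'_j)
 =(\b-\a_j)\om_j(\theta'),
\]
and this includes the case $\theta=0$, $\theta'=x_1$. Thus the functionals
built from the new data $x_1,x'_2,\dots,x'_N,\psi'$ are the restrictions of
$\om_2,\dots,\om_N$ to $\ker\om_1$, and the new data form a basis of this
kernel. By induction, $x_{[N]}$ and the transform of $\psi$ form a basis of
the common kernel of all $\om_j$. Since $x_{[N]}$ does not involve $\psi$,
Cramer's rule gives (\ref{Crum}).
\end{proof}

For $N=2$ we obtain the superposition formula
\[
 x_{[2]}\propto x+(\a_1-\a_2)\Bigl(\frac{G(x,x_2)}{Q_{\a_1}(x_1,x_2)}\,x_1
 -\frac{G(x,x_1)}{Q_{\a_2}(x_1,x_2)}\,x_2\Bigr).
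\]
In projective terms, $x_{[2]}$ is the fourth point in which the plane
through $x,x_1,x_2$ meets $X$. Related incidence constructions appear in
\cite{Doliwa,ABS}.

\paragraph{Example 2.}
Let $A=\diag(a_1,\dots,a_6)$ with distinct $a_k$, and put $c=a_5+a_6$. Let
$x(s)$ be the curve $M\cap\{x^5=x^6=0\}$, parametrized by arc length. The
constant basis vectors $e_5,e_6$ of $W$ lie in $\T$ and are eigenvectors of
$L$. Hence $\nabla_sx_s=0$ and $Lx_s=(\tau-c)x_s$, so $x(s+ct)$ solves
(\ref{main}). Choose the orientation with $x_s^*=e_5\wedge e_6$. Then
(\ref{Ds}) and (\ref{Dt}) preserve the two orthogonal planes spanned by
$x_s,E$ and by $e_5,e_6$. The two null lines of each plane are invariant, so
the linear problem is solved by quadratures. In the second plane the
solutions are proportional to
\[
 \exp\Bigl(\pm\sqrt{-(\la-a_5)(\la-a_6)}\,\bigl(s-(2\la+c)t\bigr)\Bigr).
\]
Take generic null solutions at $\a_1,\dots,\a_N$. By Statements \ref{st:BT}
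and \ref{st:Crum}, formula (\ref{Crum}), normalized to $M$, gives
$N$-soliton solutions of (\ref{main}) on this background.

\section{Concluding remarks}

The Darboux transformation of the acoustic problem depends only on a pencil
of quadrics, and it exchanges two $\la$-independent solutions of one linear
system. One special pencil gives the chain of \cite{AS}. A general pencil in
$\mathbb P^5$ gives equation (\ref{main}), and every curve of genus two
occurs as its spectral curve.

Some questions are not settled here. Statement \ref{st:genus} concerns the
Lax pair (\ref{Ds}), (\ref{Dt}). It suggests that no differential
substitution relates (\ref{main}) to the nonlinear Schr\"odinger or
Landau--Lifshitz equation, but we have not proved this. We have also not
studied the reality and regularity of the solutions (\ref{Crum}), or the
flows associated with the chains (\ref{cone}). For special pencils those
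chains may coincide with known B\"acklund transformations of vector
equations, such as the ones in \cite{MB}.

\end{document}
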